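\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\qed{\hfill\nobreak\rule{1ex}{1.4ex}\medskip}
\def\E{\mathop{\mathbb E}}
\def\dist{{\rm dist}}
\def\loc{{\rm loc}}

\begin{document}
\sloppy

\title{Optimal Quantum Algorithms for Element Distinctness on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study element distinctness when the $N$ items are stored on a grid and a
quantum algorithm pays for every move as well as for every query. We show that
it takes $\Theta(N^{2/3})$ steps in three or more dimensions and
$\Theta(N^{2/3}\log^{1/3}N)$ steps in two dimensions. More generally, any
property with certificates of constant size $k$ can be decided in
$O((N^{k-1}H)^{1/(k+1)})$ steps on any connected graph with maximum commute
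time $2H$. For every $k\geq 2$, this is optimal on grids and on all
vertex-transitive graphs of bounded degree.
\end{abstract}

\section{Introduction}

Quantum walks solve some search problems faster than a direct use of Grover's
algorithm \cite{Grover} does. Ambainis's survey \cite{Survey} presents two
central examples. The first is spatial search \cite{AKR}, in which the items
lie on a grid and moving between them takes time. The second is element
distinctness, which can be solved with $O(N^{2/3})$ queries \cite{Amb07}.
The survey asks for an easily applied theorem that generalizes both.

The $O(N^{2/3})$ bound is optimal as a number of queries \cite{AS}, but it
assumes that any item can be reached at unit cost. On a two-dimensional grid,
travelling to each queried item would make the algorithm slower than reading
the whole input. In two and three dimensions, direct combinations of the known
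algorithms take about $N^{3/4}$ steps.

In this paper, we remove the assumption. In three or more dimensions,
$O(N^{2/3})$ bounds the queries {\em and the moves together}. In two
dimensions, the moves cost an extra factor of $\log^{1/3}N$, and we prove that
this factor is necessary. The algorithms come from one theorem about arbitrary
graphs. Its special cases include the decision version of spatial search and
the query bound for element distinctness. To apply it, one only needs the size
of a certificate and the commute time of the graph.

We first describe the model, the earlier work and our results (section
\ref{sec:model}). Then, we give the algorithm (section \ref{sec:alg}).
In section \ref{sec:lb}, we prove the matching lower bounds.

\section{Search problems on graphs}
\label{sec:model}

\subsection{The model}

We use the quantum robot of Benioff \cite{Benioff}, as formalized by Aaronson
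and Ambainis \cite{AA}. Let $G=(V,E)$ be a known connected graph with $N\geq2$
vertices. Each vertex $v$ stores a value $x_v\in\mathbb Z_q$. The robot has a
position $v\in V$ and a workspace, and it starts at a fixed vertex $o$.
A {\em step} is one of two operations:
\begin{itemize}
\item
a {\em query} $|v\rangle|z,w\rangle\mapsto|v\rangle|z+x_v,w\rangle$;
\item
a {\em move}, which is a unitary $U$, independent of $x$, whose block
$U_{uv}=\langle u|U|v\rangle$ is zero unless $u=v$ or $uv\in E$.
\end{itemize}
The answer must be correct with probability at least $2/3$. As in the query
model, we do not count the gates inside the workspace.

Our lower bounds allow all such moves (called Z-local in \cite{AA}). Our
algorithm only uses operations on the workspace and swaps of basis states at
adjacent vertices, so it also meets the stricter condition of C-locality.
Inverse queries are obtained by negating $z$ before and after a query.
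Controlled queries are obtained by putting the uniform superposition in place
of $z$ when no query is wanted.

We consider three problems. Throughout, $k$ is a constant.

{\bf Element distinctness.}
Determine if there are two vertices $u\neq v$ with $x_u=x_v$.

{\bf $k$-sum.}
Determine if there are $k$ distinct vertices whose values sum to $0$ modulo $q$.

{\bf $k$-subset search.}
Compute a known Boolean function $f(x)$ with the following property. Whenever
$f(x)=1$, there is a set of at most $k$ vertices (a {\em certificate}) whose
values force $f=1$.

The last problem includes the first two. It also includes search ($k=1$),
claw finding and graph collision ($k=2$).

Let $R(u,v)$ be the effective resistance between $u$ and $v$ when every edge
has resistance 1. Put
\[ R_{\max}=\max_{u,v}R(u,v), \qquad H=|E|\,R_{\max}. \]
We use the following standard facts \cite{LP,LyP}. The function $R$ is a
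metric, and $R(u,v)\leq1$ on edges. The commute time of the simple random walk
between $u$ and $v$ is $2|E|R(u,v)$. Foster's identity
$\sum_{uv\in E}R(u,v)=N-1$ gives $H\geq N-1\geq N/2$. By a {\em grid}, we mean
a box with equal sides in $\mathbb Z^d$, for a constant $d\geq2$. Grids have
$H=\Theta(N\log N)$ if $d=2$ and $H=\Theta(N)$ if $d\geq3$.

\subsection{What was known}

\begin{enumerate}
\item
If only queries are counted, $k$-subset search can be solved with
$O(N^{k/(k+1)})$ queries \cite{Amb07,CE}. This is optimal for element
distinctness \cite{AS,Amb05} and, over large alphabets, for $k$-sum \cite{BS}.
Ambainis, Kokainis and Vihrovs \cite{AKV} recently gave elementary proofs of
these lower bounds.
\item
Search takes $O(\sqrt N)$ steps on grids with $d\geq3$ \cite{AA,AKR} and
$O(\sqrt{N\log N})$ steps for $d=2$ \cite{Szegedy,Tulsi}. Li \cite{Li}
recently proved that the latter bound is optimal. On any graph, a marked vertex
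can be detected in $O(\sqrt H)$ steps \cite{Szegedy,Belovs13}.
\item
We do not know of a published bound for element distinctness on grids that
beats the following two combinations of known methods.

The first adapts Buhrman et al.\ \cite{Buhrman}. Read a random connected block
of $\sqrt N$ cells, look for a matching value by spatial search, and amplify
the success probability. This takes $O(N^{3/4})$ steps, times a logarithmic
factor if $d=2$.

The second uses the blocking idea of \cite{AA}. Treat each row of $N^{1/d}$
cells as one variable and run the algorithm of \cite{Amb07} on the rows. This
takes $O(N^{2/3+1/(3d)})$ steps.

Neither method reaches the exponent $2/3$ in any fixed dimension.
\end{enumerate}

\subsection{New results}

\begin{theorem}
\label{th:upper}
On every connected graph, {\bf $k$-subset search} can be solved in
$O((N^{k-1}H)^{1/(k+1)})$ steps. The constant depends only on $k$.
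\end{theorem}

For $k=1$, this is the known bound for search. For the complete graph, where
$H=N-1$, it is the query bound of \cite{Amb07,CE}.

\begin{theorem}
\label{th:lower}
Let $k\geq2$ and $q\geq4N^k$. Let $G$ be a grid or a connected
vertex-transitive graph of bounded degree. Then, {\bf $k$-sum} requires
$\Omega((N^{k-1}H)^{1/(k+1)})$ steps. The bound for $k=2$ also holds for
{\bf element distinctness}.
\end{theorem}

\begin{corollary}
For $q\geq4N^2$, {\bf element distinctness} on the $d$-dimensional grid has the
complexity shown in the last column.
\begin{center}
\begin{tabular}{l|c|c|c}
 & earlier methods & earlier lower bound & this paper\\ \hline
$d=2$ & $\tilde O(N^{3/4})$ & $\Omega(N^{2/3})$ & $\Theta(N^{2/3}\log^{1/3}N)$\\
$d=3,4$ & $O(N^{3/4})$ & $\Omega(N^{2/3})$ & $\Theta(N^{2/3})$\\
$d\geq5$ & $O(N^{2/3+1/(3d)})$ & $\Omega(N^{2/3})$ & $\Theta(N^{2/3})$
\end{tabular}
\end{center}
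For $k\geq 2$ and $q\geq4N^k$, {\bf $k$-sum} takes
$\Theta((N^k\log N)^{1/(k+1)})$ steps if $d=2$ and $\Theta(N^{k/(k+1)})$ steps
if $d\geq3$.
\end{corollary}

The upper bounds hold for every $q$. For $q=N$, the range used in
\cite{Survey}, element distinctness still needs $\Omega(N^{2/3})$ queries
\cite{Amb05}. Thus, in the table, only the lower bound of $\log^{1/3}N$ on the
extra factor needs the larger range.

\section{The algorithm}
\label{sec:alg}

\subsection{Which items should be stored?}

The algorithm of \cite{Amb07} stores a random set of $r$ items and keeps
changing it. Consider doing this on a two-dimensional grid, and ignore
logarithmic factors for the moment. Collecting $r$ random cells takes a trip of
length about $\sqrt{Nr}$, which is too long for $r=N^{2/3}$. One block of $r$
cells is cheap to collect, but expensive to replace.

We take an intermediate choice: $N^{1/3}$ random segments of $N^{1/3}$
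consecutive cells. There are few enough segments to visit all of them in
$N^{2/3}$ steps. They are also short enough that a quantum walk can afford to
load a whole segment to obtain one element of a certificate. The last element
of the certificate is treated differently. It is found by spatial search and
its segment is never loaded.

In general, this idea gives the following tradeoff between time and memory.

\begin{theorem}
\label{th:tradeoff}
For every integer $1\leq r\leq N/(k+1)$, {\bf $k$-subset search} can be solved in
\[ O\left(r+\sqrt H\,(N/r)^{(k-1)/2}\right) \]
steps by a robot that stores $O(r)$ input values at a time.
\end{theorem}

Theorem \ref{th:upper} follows by taking $r=\lceil(N^{k-1}H)^{1/(k+1)}\rceil$.
If this exceeds $N/(k+1)$, the robot instead traverses a spanning tree and
reads the whole input in $O(N)$ steps.

\subsection{Two tools}

The first tool says that a small commute time gives short tours.

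\begin{lemma}
\label{lem:tour}
Any $p$ vertices of $G$ lie on a closed walk of length at most $16\sqrt{Hp}$.
\end{lemma}

\noindent{\bf Proof.}
Let $p\geq2$, let $\rho$ be the smallest distance between two of the given
vertices, and let $h=\lfloor\rho/2\rfloor$. We claim that $h\leq\sqrt{H/p}$.
We may assume that $h\geq1$.

For a given vertex $v$, let $E_v$ be the set of edges with an endpoint at
distance less than $h$ from $v$. These $p$ sets are disjoint, since a common
edge would put two given vertices at distance at most $2h-1$. Hence,
$|E_v|\leq|E|/p$ for some $v$. The function $\min(\dist(\cdot,v),h)$ is $0$ at
$v$ and $h$ at the other given vertices. It changes by at most 1 across the
edges of $E_v$ and does not change across other edges. By Dirichlet's
principle, $R_{\max}\geq h^2/|E_v|\geq h^2p/|E|$, which proves the claim.

Since $H/p\geq1/2$, we get $\rho\leq2h+1\leq4\sqrt{H/p}$. Remove one vertex of
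a closest pair, take a closed walk through the rest, and add a detour of length
$2\rho$. By induction, the length is at most
$\sum_{i=2}^p8\sqrt{H/i}\leq16\sqrt{Hp}$.
\qed

The second tool is Belovs's extension of Szegedy's walk. A {\em network} is a
graph with positive edge weights $w_e$. We call its vertices {\em nodes}, to
distinguish them from the vertices of $G$. Some nodes may be marked. Let
$\sigma$ be a probability distribution on the nodes. A {\em flow} from $\sigma$
is a function $\theta$ on oriented edges, with $\theta_{\alpha\beta}=
-\theta_{\beta\alpha}$, whose net outflow at every unmarked node $\alpha$ is
$\sigma_\alpha$. Its {\em energy} is $\sum_e\theta_e^2/w_e$.

\begin{theorem}
\label{th:belovs}
\cite[section 3]{Belovs13}
Suppose that the total weight is at most $W$, and that either no node is marked
or there is a flow from $\sigma$ with energy at most a known number
$\mathcal R$. Given the state $\sum_\alpha\sqrt{\sigma_\alpha}|\alpha\rangle$,
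the two cases can be distinguished with probability at least $2/3$ using
$O(1+\sqrt{W\mathcal R})$ controlled steps of a quantum walk.
\end{theorem}

We also need the form of this walk. The network is first made bipartite by
taking its double cover. The basis states are the edges, together with one
extra state $|\alpha\rangle$ for each node in the support of $\sigma$. A step
applies a reflection at every node on one side, and then at every node on the
other side. The reflection at $\alpha$ acts on the edges at $\alpha$ and on the
extra state of $\alpha$, if there is one. It depends on the input only through
whether $\alpha$ is marked.

\subsection{The network}

We now prove Theorem \ref{th:tradeoff}. Let
\[ \ell=\lceil r^2/H\rceil,\qquad c=\lceil r/\ell\rceil,\qquad
   m=\lceil 2N/c\rceil,\qquad \mu=m/\ell. \]
Since $r\leq N/2\leq H$, we have $\ell\leq r$. Also, $c\leq r$. It follows that
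\begin{equation}
\label{eq:par}
r\leq c\ell\leq2r,\qquad c^2\ell\leq4H,\qquad
\sqrt{H\ell}\leq r+\sqrt H,\qquad \frac Nr\leq\mu\leq\frac{3N}r .
\end{equation}
In particular, $m\geq(k+1)\ell\geq\ell+k$.

Going around a spanning tree gives a closed walk of length $2N-2$ through all
vertices. Follow it for $mc$ edges, and cut the result into $m$ walks of $c$
edges each. We call these walks {\em segments}, and write segment $i$ as
$v_{i,0},v_{i,1},\ldots,v_{i,c}$. Every vertex lies on some segment. For
$S\subseteq\{1,\ldots,m\}$, let $V(S)$ be the set of vertices on the segments
in $S$. Let $B_j=\binom m{\ell+j}$.

The network has two kinds of parts. Their arrangement in levels follows the
learning graphs for subset search \cite{Belovs12,BL}.
\begin{enumerate}
\item
{\bf Travelling.}
For $0\leq j\leq k-1$ and every $S$ of size $\ell+j$, there is a copy of $G$
with nodes $(S,v)$, $v\in V$. Each of its edges has weight $1/(|E|B_j)$.
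\item
{\bf Loading.}
For $0\leq j\leq k-2$, every $S$ of size $\ell+j$ and every $i\notin S$, there
is a path of $c$ edges from $(S,v_{i,0})$ to $(S\cup\{i\},v_{i,c})$. Its inner
nodes are new nodes $(S,i,t)$, $0<t<c$. Each of its edges has weight
$1/(cmB_j)$.
\end{enumerate}
For each $j$, the edges of each kind have total weight at most 1. Hence, we can
take $W=2k$.

Each node $\alpha$ has a location $\loc(\alpha)\in V$ and a set
$K(\alpha)\subseteq V$ of vertices whose values are known there:
\[
\begin{array}{ll}
\loc(S,v)=v, & K(S,v)=V(S)\cup\{v\},\\[2pt]
\loc(S,i,t)=v_{i,t},\quad & K(S,i,t)=V(S)\cup\{v_{i,0},\ldots,v_{i,t}\}.
\end{array}
\]
By (\ref{eq:par}), $|K(\alpha)|=O(r)$. A node $\alpha$ is marked if $K(\alpha)$
contains a certificate. If $f(x)=0$, no node is marked. Let $\sigma$ be uniform
on the nodes $(S,o)$ with $|S|=\ell$.

The algorithm is as follows:
\begin{enumerate}
\item
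Prepare the uniform superposition of all $S$ of size $\ell$. Read the values on
$V(S)$ and return to $o$.
\item
Run the algorithm of Theorem \ref{th:belovs}. Answer 1 if it reports a marked
node.
\end{enumerate}

\subsection{Running the algorithm on $G$}

We start with the first stage. For each $S$, Lemma \ref{lem:tour} gives a
closed walk through $o$ and the first vertices of the $\ell$ segments. Add a
trip along each segment and back. The length is at most
\[ 16\sqrt{H(\ell+1)}+2c\ell=O(r+\sqrt H). \]
Pad these walks with idle steps to a common length. Controlled on $S$, the
robot follows the walk and reads each vertex of $V(S)$ once. For fixed $S$,
each move swaps two known adjacent positions. Therefore, nothing remains in the
workspace except $S$ and the values on $V(S)$.

In the second stage, we represent an edge $\alpha\beta$, seen from $\alpha$, by
\[ |\loc(\alpha)\rangle\,|\alpha,\beta\rangle\,|x_{K(\alpha)}\rangle . \]
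Here, the last register is a table that holds $x_v$ for $v\in K(\alpha)$ and 0
for other $v$. (Only its $O(r)$ nonzero entries need to be stored, in sorted
order.) The extra state of $\alpha$ is represented in the same way, with a
blank in place of $\beta$. The two copies of a node in the double cover have
the same location and the same table.

The table determines whether $\alpha$ is marked. Hence, the reflections at all
nodes on one side form a single operation on the workspace. To reflect at the
other side, we must switch each edge to its other endpoint. By construction,
adjacent nodes $\alpha,\beta$ have adjacent locations, and
\[ K(\alpha)\setminus K(\beta)\subseteq\{\loc(\alpha)\},\qquad
   K(\beta)\setminus K(\alpha)\subseteq\{\loc(\beta)\}. \]
So, the switch can be done as follows (the extra states are left unchanged):
\begin{enumerate}
\item
If $\loc(\alpha)\notin K(\beta)$, erase its table entry by an inverse query.
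\item
Swap $|\loc(\alpha)\rangle|\alpha,\beta\rangle$ with
$|\loc(\beta)\rangle|\beta,\alpha\rangle$.
\item
If $\loc(\beta)\notin K(\alpha)$, fill its table entry by a query.
\end{enumerate}
Thus, one controlled step of the walk takes $O(1)$ steps of the robot.

\subsection{The flow}

Let $f(x)=1$ and let $a_1,\ldots,a_k$ be a certificate, with repetitions if it
has fewer than $k$ vertices. Choose a set $I$ of at most $k-1$ segments that
cover $a_1,\ldots,a_{k-1}$.

For each starting set $S_0$, we send $1/B_0$ units of flow from $(S_0,o)$, as
follows. Suppose that the flow has reached $(S,v)$.
\begin{itemize}
\item
If $I\not\subseteq S$, let $i$ be the smallest element of $I\setminus S$. Use
the electrical flow in this copy of $G$ to reach $(S,v_{i,0})$. Then, use the
loading path to reach $(S\cup\{i\},v_{i,c})$, and repeat.
\item
If $I\subseteq S$, use the electrical flow in this copy of $G$ to reach
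$(S,a_k)$, and stop. This node is marked.
\end{itemize}
For each $j$, the flow from $S_0$ uses at most one copy of $G$ and at most one
loading path. The copy contributes at most $R_{\max}|E|B_j/B_0^2=HB_j/B_0^2$ to
its energy. The path contributes $c^2mB_j/B_0^2$.

The sum of these $B_0$ flows is a flow from $\sigma$. Consider an edge in the
copy of $G$ for $S$, or on a loading path leaving that copy. The flow from
$S_0$ can use it only if $S\setminus I\subseteq S_0\subseteq S$. So, at most
$2^k$ of the flows share any edge. By the Cauchy--Schwarz inequality, the
energy of the sum is at most $2^k$ times the sum of the energies. Since
$B_j/B_0\leq\mu^j$, it is at most
\[ \mathcal R=2^k\left(\sum_{j=0}^{k-1}H\mu^j+\sum_{j=0}^{k-2}c^2m\mu^j\right). \]
By (\ref{eq:par}), $c^2m=c^2\ell\mu\leq4H\mu$. Therefore,
$\mathcal R=O(H\mu^{k-1})=O(H(N/r)^{k-1})$.

By Theorem \ref{th:belovs}, the second stage takes
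$O(\sqrt H(N/r)^{(k-1)/2})$ steps. Adding the first stage proves Theorem
\ref{th:tradeoff}.
\qed

\section{Lower bounds}
\label{sec:lb}

We use higher-order differences of the robot's states, as \cite{AKV} do in the
query model. We also use potential functions on $G$, in the spirit of Li's
electrostatic lower bound for search \cite{Li}. The new step is to combine them
into one vector whose length is not changed by queries at all and grows only
slowly under moves.

\subsection{From potentials to lower bounds}

\begin{lemma}
\label{lem:lb}
Let $k\geq2$ and $q\geq4N^k$, and let $G$ have maximum degree $\Delta$. Suppose
that there are functions $h_b:V\to[0,1]$, one for each $b\in V$, such that
\begin{enumerate}
\item[(a)]
$h_b(b)=0$ for every $b$;
\item[(b)]
$h_b(a)\neq1$ for at most $N^2/(2k^2)$ ordered pairs $(a,b)$;
\item[(c)]
$\frac1N\sum_b(h_b(u)-h_b(v))^2\leq\frac1L$ for every edge $uv$.
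\end{enumerate}
Then, {\bf $k$-sum} requires $\Omega(\min\{N,(N^{k-1}L)^{1/(k+1)}\})$ steps,
with a constant that depends only on $k$ and $\Delta$. For $k=2$, the same
holds for {\bf element distinctness}.
\end{lemma}

\noindent{\bf Proof.}
Consider an algorithm with $T\leq N/2$ steps. Write $[k]=\{1,\ldots,k\}$.
Choose the following independently:
\begin{itemize}
\item
a uniformly random input $x\in\mathbb Z_q^V$;
\item
independent, uniformly random vertices $a_1,\ldots,a_k$;
\item
values $y_1,\ldots,y_k$, uniformly random subject to $y_1+\cdots+y_k=0$
(for element distinctness, subject to $y_1=y_2$).
\end{itemize}
Any $k-1$ of the $y_i$ are independent and uniform. Let $\mathcal G$ be the
event that $h_{a_i}(a_j)=1$ for all $i\neq j$. By (b), its probability is at
least $1/2$. By (a), it implies that the $a_i$ are distinct. We write $|\phi|$
for the length of a vector. For a random vector, we put
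$\|\phi\|=(\E[1_{\mathcal G}|\phi|^2])^{1/2}$.

Let $A\subseteq[k]$. If the vertices $a_i$, $i\in A$, are distinct, let $x^A$
be $x$ with the value at $a_i$ replaced by $y_i$ for each $i\in A$. Let
$\psi^A$ be the state of the robot on input $x^A$, at some given time, and let
\[ D_A=\sum_{B\subseteq A}(-1)^{|A|-|B|}\psi^B . \]
If these vertices are not distinct, let $D_A=0$. On $\mathcal G$, we have
$\psi^{[k]}=\sum_{A\subseteq[k]}D_A$.

\medskip\noindent
{\bf The differences of order less than $k$ are small.}
We claim that, at all times,
\begin{equation}
\label{eq:diff}
\E|D_A|^2\leq(2T/N)^{|A|}\qquad\mbox{for }A\neq[k].
\end{equation}
Let $\omega=e^{2\pi i/q}$ and expand the state on input $x$ as
$\sum_{s\in\mathbb Z_q^V}\omega^{s\cdot x}\hat\psi(s)$. Then,
$\sum_s|\hat\psi(s)|^2=1$. Each matrix entry of a query depends on one input
value. Hence, $\hat\psi(s)=0$ if $s$ has more than $T$ nonzero coordinates.

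Fix distinct vertices $a_i$, $i\in A$. In $D_A$, the vector $\hat\psi(s)$ is
multiplied by
\[ \prod_{v\notin\{a_i:i\in A\}}\omega^{s_vx_v}\;
   \prod_{i\in A}\left(\omega^{s_{a_i}y_i}-\omega^{s_{a_i}x_{a_i}}\right). \]
This is zero if $s_{a_i}=0$ for some $i\in A$. For the remaining $s$, these
functions of $x$ and $y$ are orthogonal and have mean square $2^{|A|}$, because
the $y_i$, $i\in A$, are independent and uniform. Finally, for each $s$ with
$\hat\psi(s)\neq0$, the probability that $s_{a_i}\neq0$ for all $i\in A$ is at
most $(T/N)^{|A|}$. This proves (\ref{eq:diff}).

\medskip\noindent
{\bf The progress measure.}
We regard $h_b$ as the operator that multiplies the part of a state at position
$v$ by $h_b(v)$. On $\mathcal G$, define
\[ Z=D_{[k]}+\sum_{i=1}^k(1-h_{a_i})D_{[k]\setminus\{i\}} . \]
Initially, all $\psi^A$ are equal. Since $k\geq2$, this gives $Z=0$.

\medskip\noindent
{\bf Queries do not change $|Z|$.}
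We consider the part $Z(v)$ at each position $v$ separately. If $v$ is not one
of the $a_i$, all inputs $x^B$ have the same value at $v$. The query then
applies the same unitary to all $\psi^B(v)$, and therefore to $Z(v)$.

If $v=a_i$, then $h_{a_i}(v)=0$ and $h_{a_j}(v)=1$ for $j\neq i$. Hence,
\[ Z(v)=D_{[k]}(v)+D_{[k]\setminus\{i\}}(v)
       =\sum_{B\ni i}(-1)^{k-|B|}\psi^B(v). \]
All inputs in the last sum have the value $y_i$ at $v$. Again, the query
applies one unitary to $Z(v)$.

\medskip\noindent
{\bf Moves change $Z$ slowly.}
A move $U$ replaces each $D_A$ by $UD_A$. Thus, it replaces $Z$ by
\[ UZ+\sum_{i=1}^k(Uh_{a_i}-h_{a_i}U)D_{[k]\setminus\{i\}} . \]
For a fixed vector $\phi$, the part of $(Uh_b-h_bU)\phi$ at position $u$ is
\[ \sum_{v:\,uv\in E}(h_b(v)-h_b(u))\,U_{uv}\phi(v). \]
Each block $U_{uv}$ has norm at most 1. By the Cauchy--Schwarz inequality and
(c),
\[ \frac1N\sum_b|(Uh_b-h_bU)\phi|^2
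   \leq\frac\Delta L\sum_u\sum_{v:\,uv\in E}|\phi(v)|^2
   \leq\frac{\Delta^2}L|\phi|^2 . \]
The vector $D_{[k]\setminus\{i\}}$ does not depend on $a_i$. So, we can drop
the factor $1_{\mathcal G}$, average over $a_i$ by this inequality, and then
apply (\ref{eq:diff}). By the triangle inequality, at the end of the algorithm,
\begin{equation}
\label{eq:Z}
\|Z\|\leq T\,\frac{k\Delta}{\sqrt L}\left(\frac{2T}N\right)^{(k-1)/2}.
\end{equation}

\medskip\noindent
{\bf The final states.}
By the union bound, the correct answer on $x$ is ``no'' with probability at
least $1-N^k/q\geq3/4$. This event is independent of $\mathcal G$. On
$\mathcal G$, the correct answer on $x^{[k]}$ is ``yes''. When both events
hold, the final states satisfy
$|\psi^{[k]}-\psi^\emptyset|\geq\sqrt{2/3}-\sqrt{1/3}>1/5$. Hence,
$\|\psi^{[k]}-\psi^\emptyset\|\geq1/10$. On the other hand,
\[ \psi^{[k]}-\psi^\emptyset
   =Z+\sum_{i=1}^kh_{a_i}D_{[k]\setminus\{i\}}+\sum_{1\leq|A|\leq k-2}D_A . \]
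By (\ref{eq:diff}) and (\ref{eq:Z}),
\[ \frac1{10}\leq T\,\frac{k\Delta}{\sqrt L}
   \left(\frac{2T}N\right)^{(k-1)/2}+2^k\sqrt{\frac{2T}N}. \]
One of the two terms is at least $1/20$. Therefore,
$T^{k+1}=\Omega(N^{k-1}L)$ or $T=\Omega(N)$.
\qed

\subsection{Constructing the potentials}

A graph of bounded degree has $H=O(N^2)$. So, to prove Theorem \ref{th:lower},
it is enough to satisfy (a), (b) and (c) with $L=\Omega(H)$, for large $N$.

\medskip\noindent
{\bf Graphs with $H=O(N)$.}
Let $h_b(b)=0$ and $h_b(u)=1$ for $u\neq b$. The conditions hold with $L=N/2$.
This covers grids with $d\geq3$.

\medskip\noindent
{\bf The two-dimensional grid.}
Let $\rho=\lfloor\sqrt N/(2k)\rfloor$ and
\[ h_b(u)=\min\left\{1,\frac{\ln(1+\dist(u,b))}{\ln(1+\rho)}\right\}. \]
At most $2\rho^2\leq N/(2k^2)$ vertices are at distance less than $\rho$ from
$b$, which gives (b). For an edge $uv$, at most $8(j+1)$ vertices $b$ have
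$\min\{\dist(u,b),\dist(v,b)\}=j$. For these $b$, the difference
$|h_b(u)-h_b(v)|$ is at most $1/((j+1)\ln(1+\rho))$, and it is zero if
$j\geq\rho$. Hence,
\[ \sum_b(h_b(u)-h_b(v))^2\leq\frac8{\ln^2(1+\rho)}\sum_{j=0}^{\rho-1}\frac1{j+1}
   =O\left(\frac1{\log N}\right). \]
This gives (c) with $L=\Omega(N\log N)$.

\medskip\noindent
{\bf Vertex-transitive graphs.}
Let $\Delta$ be the degree and let $\epsilon=1/(2k^2)$. If
$R_{\max}\leq2/\epsilon$, then $H=O(N)$ and the first case applies. So, assume
that $R_{\max}>2/\epsilon$.

Let $\tau_b(u)$ be the expected time for the simple random walk from $u$ to
reach $b$. In a vertex-transitive graph, $\tau_b(u)=\tau_u(b)$
\cite[chapter 10]{LP}. Therefore, $\tau_b(u)=|E|R(u,b)\leq H$. Define
\[ h_b(u)=\min\left\{1,\frac{8\tau_b(u)}{\epsilon H}\right\}. \]

We first check (b). We have $h_b(a)\neq1$ exactly when $R(a,b)<s$, where
$s=\epsilon R_{\max}/8$. All open balls of radius $s$ in the metric $R$ have
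the same size. Suppose that this size exceeds $\epsilon N$. Take a maximal set
$P$ of vertices with pairwise resistances at least $2s$. The balls around them
are disjoint, so $|P|<1/\epsilon$. Assigning each vertex to a nearest point of
$P$ splits $V$ into $|P|$ cells, each of diameter less than $4s$. Since $G$ is
connected, any two cells are linked by a sequence of distinct cells in which
consecutive cells are joined by an edge. Hence,
\[ R_{\max}<\frac{4s+1}\epsilon=\frac{R_{\max}}2+\frac1\epsilon . \]
This contradicts $R_{\max}>2/\epsilon$ and proves (b).

We now check (c). We have $\tau_b(b)=0$ and
$\sum_{v:\,uv\in E}(\tau_b(u)-\tau_b(v))=\Delta$ for $u\neq b$. Therefore,
\[ \sum_{uv\in E}(\tau_b(u)-\tau_b(v))^2=\Delta\sum_u\tau_b(u)\leq\Delta NH, \]
and the same sum for $h_b$ is at most $64\Delta N/(\epsilon^2H)$. By
transitivity, the quantity
\[ \sum_b\sum_{v:\,uv\in E}(h_b(u)-h_b(v))^2 \]
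is the same for every $u$. Averaging over $u$ shows that it is at most
$128\Delta N/(\epsilon^2H)$. This gives (c) with $L=\epsilon^2H/(128\Delta)$
and completes the proof of Theorem \ref{th:lower}.
\qed

\section{Conclusion and open problems}

We have determined the complexity of element distinctness and $k$-sum, up to
constant factors, on grids and on vertex-transitive graphs of bounded degree.
On grids of three or more dimensions, paying for movement changes the
complexity by only a constant factor. In two dimensions, it adds a factor of
$\log^{1/(k+1)}N$. Several questions remain.
\begin{enumerate}
\item
{\bf $k$-distinctness.}
For $k\geq3$, deciding if $k$ items are equal takes $o(N^{3/4})$ queries
\cite{BelovsK}, which is fewer than for $k$-sum. That algorithm chooses the
stored items according to their values. Can its exponent be achieved on a grid?
\item
{\bf Triangle finding.}
Suppose that an $n\times n$ adjacency matrix is stored on a two-dimensional
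grid. Theorem \ref{th:upper} detects a triangle in $O(n^{3/2}\log^{1/4}n)$
steps. Is the exponent $3/2$ necessary when moves are counted?
\item
{\bf Small range.}
Is the factor $\log^{1/3}N$ still necessary when the items take only $N$
values?
\item
{\bf Local memory.}
Our robot carries its workspace, as in \cite{AA}. What is the complexity of
element distinctness if the workspace must also be laid out on the grid?
\end{enumerate}

\end{document}
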